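\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{ltheorem}{Theorem}
\renewcommand{\theltheorem}{\Alph{ltheorem}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Cc}{\mathsf{C}}
\newcommand{\Rr}{\mathsf{R}}
\newcommand{\Dd}{\mathsf{D}}
\newcommand{\Ss}{\mathsf{S}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\wh}{\widehat}
\newcommand{\dem}{\noindent {\bf Proof. }}
\newcommand{\fin}{\hspace*{\fill} $\square$ \vskip0.2cm}

\title[Forbidden words and Fourier $L_p$-multipliers]
{Forbidden words and Fourier $L_p$-multipliers \\
---Symbols of finite range over free groups---}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Fourier multipliers on free groups whose symbols apply a local rule along the entire reduced word. The truncation to the words avoiding a finite list of subwords is shown to be completely bounded on noncommutative $L_p$, for every $1<p<\infty$ when the list is closed under inverses and for $4/3\le p\le 4$ in general. We also determine exactly which multiplicative symbols of finite range are $L_p$-multipliers for some $p\neq 2$. The proofs combine a dimension-free square function estimate for disjoint cones with a Rosenthal type inequality for words cut at a forbidden subword.
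\end{abstract}

\maketitle

\section*{\bf Introduction}

Our starting point is the free form of M. Riesz's theorem. Let $\F$ be a free group with left regular representation $\lambda$ and von Neumann algebra $\mathcal{L}(\F)$. A \emph{letter} is a generator or its inverse, and group elements are identified with reduced words. A symbol $m:\F\to\mathbb{C}$ defines the Fourier multiplier $T_m:\lambda(g)\mapsto m(g)\lambda(g)$. Write $g\ge c$ when $g$ begins with $c$, and set
$$\partial_cf=\sum_{g\ge c}\wh f(g)\lambda(g).$$
Mei and Ricard proved in \cite{MR} that, for any choice of signs and $1<p<\infty$,
\begin{equation}\tag{$\mathrm{MR}_p$}
\Big\|\sum_{|c|=1}\varepsilon_c\,\partial_cf\Big\|_{L_p(\mathcal{L}(\F))}\lesssim_p\|f\|_{L_p(\mathcal{L}(\F))}.
\end{equation}
This symbol reads one letter. Mei, Ricard and Xu extended the theory to symbols which read the first $d$ syllables, with constants depending on $d$ \cite{MRX}. Gonz\'alez-P\'erez, Parcet and Xia extended it to symbols coming from orders and from actions on tree-like spaces \cite{GPX}. As stressed in \cite{MRX}, little is understood about nonradial multipliers in general.

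We consider symbols which inspect every position of the word. Here is the model case. Take two generators $a,b$ and let $N(g)$ be the number of occurrences of $ab$ and $b^{-1}a^{-1}$ in $g$. We ask whether
\begin{equation}\label{model}\tag{$\mathrm{FW}_p$}
\Big\|\sum_{N(g)=0}\wh f(g)\lambda(g)\Big\|_p\lesssim_p\|f\|_p.
\end{equation}
Forbidding a generator and its inverse gives a conditional expectation. Forbidding a pair of consecutive letters does not. On the coset $a\langle b\rangle$ the truncation in \eqref{model} is a Riesz projection, so it is unbounded for $p=1,\infty$. The Cotlar identity of \cite{GPX,MR} is also unavailable for it, since cancellation in a product of two words can create or destroy a forbidden subword at any position. We have not seen \eqref{model} stated as a conjecture, but to our knowledge it was not known for any $1<p\ne2<\infty$.

In general, let $\W$ be a finite set of reduced words of length at least $2$. Let $N_\W(g)$ count the occurrences of words of $\W$ in $g$, as blocks of consecutive letters.

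\begin{ltheorem}\label{thmA}
Assume that $\W=\W^{-1}$ and $1<p<\infty$, or that $\W$ is arbitrary and $4/3\le p\le4$. There are $C$ and $d$, depending only on $p$ and $\W$, such that
$$\Big\|\sum_{N_\W(g)=k}\wh f(g)\otimes\lambda(g)\Big\|_p\le C(1+k)^d\Big\|\sum_{g\in\F}\wh f(g)\otimes\lambda(g)\Big\|_p$$
for every $k\ge0$ and all finitely supported matrix coefficients. In particular, the truncation to the words avoiding $\W$ is completely $L_p$-bounded.
\end{ltheorem}

The rank of $\F$ plays no role here and may be infinite. Besides \eqref{model}, we get two families of multipliers for every $1<p<\infty$:
\begin{itemize}
\item[i)] \textbf{Subword patterns.} Let $\F$ have finite rank and fix $n\ge2$. Any symbol which depends only on the set of subwords of length $n$ occurring in $g$, taken up to inversion, is a completely bounded multiplier.
\item[ii)] \textbf{Damped counts.} If $\W=\W^{-1}$ and $|z|<1$, then $z^{N_\W}$ is a completely bounded multiplier. This does not follow from Schoenberg's theorem. Our model $N$ vanishes at $a$ and $b$ but not at $ab$, so it is not conditionally negative.
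\end{itemize}

The second family belongs to a wider class. Let $\F$ have finite rank, fix $n\ge1$ and give a complex weight $A(w)$ to each reduced word of length $n+1$. The associated \emph{multiplicative symbol of finite range} is
$$m(s_1s_2\cdots s_\ell)=\prod_{j=1}^{\ell-n}A(s_js_{j+1}\cdots s_{j+n}),$$
where the $s_j$ are letters and empty products equal $1$. Up to a factor for the first letter, this class contains the positive definite functions $r^{|g|}$ of Haagerup \cite{H} and the functions $z^{|g|}$ of Pytlik and Szwarc \cite{PS}. The latter are multipliers for $|z|<1$. Gonz\'alez-P\'erez, Parcet, P\'erez Garc\'ia and Wang recently showed that, on nonabelian free groups, they are unbounded for every $p\neq2$ when $|z|=1$ and $z\ne\pm1$ \cite{GPPW}. Which weights $A$ produce multipliers?

The answer is given in terms of loops. If $|v|=n$, a \emph{loop at $v$} is a word $w\ne e$ such that the concatenation $vw$ is reduced and ends with $v$. Its weight is $\mu(w)=m(vw)$. The loops at $v$ form a semigroup on which $\mu$ is multiplicative. A loop is \emph{critical} when $|\mu(w)|=1$.

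\begin{ltheorem}\label{thmB}
For a multiplicative symbol $m$ of finite range, the following are equivalent:
\begin{itemize}
\item[\rm a)] $T_m$ is bounded on $L_p(\mathcal{L}(\F))$ for some $1<p\neq2<\infty$.
\item[\rm b)] $T_m$ is completely bounded on $L_p(\mathcal{L}(\F))$ for all $4/3\le p\le4$.
\item[\rm c)] Every loop satisfies $|\mu(w)|\le1$, and any four critical loops at the same word satisfy
$$w_1=w_2w_3^{-1}w_4\quad\Rightarrow\quad\mu(w_1)\mu(w_3)=\mu(w_2)\mu(w_4).$$
\end{itemize}
\end{ltheorem}

Thus the only obstruction for a bounded symbol lies in the phases of its critical loops. Here are three applications. The last two use the loops $w_1=w_3=a$, $w_2=ba$ and $w_4=b^{-1}a$ at $v=a$.
\begin{itemize}
\item[i)] \textbf{Positive weights.} If $A\ge0$ and $m$ is a bounded function, then $T_m$ is completely bounded for $4/3\le p\le4$.
\item[ii)] \textbf{Radial phases.} If $A\equiv z$ with $|z|=1$, these loops force $z^2=1$. This recovers the result of \cite{GPPW} quoted above.
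\item[iii)] \textbf{Counting phases.} Let $\varphi$ be our model $N$ or the Brooks quasimorphism $N_{\{ab\}}-N_{\{b^{-1}a^{-1}\}}$. If $|z|=1$ and $z\ne1$, then $z^\varphi$ is not a multiplier for any $p\ne2$. In particular, the truncation to $\{N\mbox{ even}\}$ is unbounded, although that to each level set of $N$ is bounded.
\end{itemize}

The maps $\partial_c$ are, up to a constant, the directional derivatives of the word length cocycle \cite{JMP}. We first prove a dimension-free bound for their square function over any family of disjoint cones, by adapting the doubling argument of \cite{MR}. This allows us to cut a word at a forbidden subword and to move either half into a matrix index. The main step is the converse estimate, which we prove together with \eqref{model} by induction on the exponent. It is an analog of the free Khintchine and Rosenthal inequalities of \cite{JPX,RX} and of the length reduction in \cite{MRX}, with the difference that our cuts occur at unbounded distance from both ends. Necessity in Theorem \ref{thmB} comes from the growth of products of free variables, see \cite{K}. We do not settle the range $p>4$ for nonsymmetric $\W$ or in Theorem \ref{thmB}.

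\section{\bf Cones and marks}

\subsection{Harmonic analysis on free groups}

A \emph{polynomial} is a finite sum $f=\sum_g\wh f(g)\otimes\lambda(g)$ whose coefficients are rectangular matrices of a common size. We set $\|f\|_p^p=(\mathrm{Tr}\otimes\tau)(|f|^p)$, where $\tau$ is the canonical trace. The completely bounded norm of a multiplier is its norm on polynomials of all sizes \cite[Lemma 1.7]{P}.

We use H\"older's inequality and complex interpolation freely. Deleting rows or columns is contractive, and so is truncation to a coset of a subgroup. Translations and injective homomorphisms preserve norms. By duality and entrywise conjugation, a multiplier has the same norm, and the same completely bounded norm, at conjugate exponents.

Given $g,g'\in\F$, let $t$ be their longest common suffix. Then
$$g=ut,\qquad g'=u't,\qquad h:=gg'^{-1}=uu'^{-1}$$
are reduced concatenations. For a function $\omega$ of $(u,u',t)$ we put
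$$[\omega](f,f')=\sum_{g,g'\in\F}\omega(u,u',t)\,\wh f(g)\wh{f'}(g')^*\otimes\lambda(h).$$
A condition between brackets stands for its indicator function. Thus $[1](f,f')=ff'^*$. For real $\omega$, taking adjoints exchanges $(f,u)$ with $(f',u')$.

\subsection{A square function for disjoint cones}

A set $\mathcal{C}\subset\F\setminus\{e\}$ is a \emph{prefix code} if none of its words begins with another one. Suffix codes are defined likewise. Let $\chi_c(x)$ be $1$ if the concatenation $cx$ is reduced and $0$ otherwise. Define
$$\Ss f=\sum_{c\in\mathcal{C}}\sum_{x\in\F}\chi_c(x)\,e_{c1}\otimes\wh f(cx)\otimes\lambda(x).$$
The entry of this column at $c$ is $\lambda(c)^*\partial_cf$.

\begin{theorem}\label{cones}
If $\mathcal{C}$ is a prefix code and $2\le p<\infty$, then
$$\|\Ss f\|_p=\Big\|\Big(\sum_{c\in\mathcal{C}}|\partial_cf|^2\Big)^{\frac12}\Big\|_p\le p^3\|f\|_p.$$
\end{theorem}

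\dem The map $\Ss$ is contractive on $L_2$. Assume that it is bounded by $M\ge1$ on $L_p$ and put $Y=\Ss f$. Consider the four matrices
$$YY^*,\qquad \Ss(fY^*),\qquad \Ss(fY^*)^*,\qquad \Ss\big(\Ss(ff^*)^*\big).$$
For $h\ne e$, the coefficient of $\lambda(h)$ in the $(c,c')$ entry of each of them is a weighted sum of $\wh f(cx)\wh f(c'x')^*$ over $xx'^{-1}=h$. The respective weights are
$$\chi_c(x)\chi_{c'}(x'),\quad\chi_c(h)\chi_{c'}(x'),\quad\chi_c(x)\chi_{c'}(h^{-1}),\quad\chi_c(h)\chi_{c'}(h^{-1}).$$
For the last one, note that $ch$ and $h$ have the same last letter when $\chi_c(h)=1$. Since $h\ne e$, either $x$ and $h$ have the same first letter or $x'$ and $h^{-1}$ do. Hence
$$\big(\chi_c(x)-\chi_c(h)\big)\big(\chi_{c'}(x')-\chi_{c'}(h^{-1})\big)=0.$$
If $\mathsf E$ extracts the coefficient at $e$, this gives the Cotlar identity
$$(1-\mathsf E)(YY^*)=(1-\mathsf E)\Big(\Ss(fY^*)+\Ss(fY^*)^*-\Ss\big(\Ss(ff^*)^*\big)\Big).$$

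Next, $\mathsf E(YY^*)=GG^*$ for the matrix $G=(\chi_c(x)\wh f(cx))_{c,x}$. We have $\|G\|_2\le\|f\|_2$ because $\mathcal{C}$ is a prefix code. The matrix $(\wh f(cx))_{c,x}$ is a submatrix of the operator $f$, with its columns relabeled by inversion. If we group the $c$ by last letter and the $x$ by first letter, then $G$ is obtained from it by removing a block diagonal part. So $\|G\|_\infty\le2\|f\|_\infty$, and interpolation gives $\|G\|_{2p}\le2\|f\|_{2p}$. Altogether,
$$\|Y\|_{2p}^2\le4\|f\|_{2p}^2+4M\|f\|_{2p}\|Y\|_{2p}+2M^2\|f\|_{2p}^2.$$
Therefore $\|Y\|_{2p}\le6M\|f\|_{2p}$. We conclude by induction and interpolation. \fin

Taking adjoints gives the same estimate for rows and suffix codes. In particular, prescribing a prefix or a suffix is a completely bounded truncation.

\subsection{Cutting a word at a mark}

Fix letters $a,b$ with $b\ne a^{\pm1}$. In the \emph{one-sided case}, a \emph{mark} is an occurrence of $ab$. In the \emph{two-sided case} it is an occurrence of $ab$ or $b^{-1}a^{-1}$. Marks never overlap, and either letter of a mark determines the other. Let $N(g)$ be the number of marks in $g$, and let $P_k$ and $P_{\le k}$ be the truncations to $\{N=k\}$ and $\{N\le k\}$.

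If $N(g)\ge j\ge1$, write $g=\alpha\beta$ by cutting between the two letters of the $j$-th mark from the left. Then $N(\alpha)=j-1$ and $N(\beta)=N(g)-j$. Set
$$\Cc_jf=\sum_{N(g)\ge j}e_{\alpha1}\otimes\wh f(g)\otimes\lambda(\beta),\qquad
\Rr_jf=\sum_{N(g)\ge j}e_{1\beta}\otimes\wh f(g)\otimes\lambda(\alpha).$$
From now on, $K$ denotes a quantity bounded by $C(1+k)^d$ which may change from line to line. In this section $C$ and $d$ depend only on $p$.

\begin{theorem}\label{marks}
Let $p\in\{2,4\}$ in the one-sided case, or $p\in\{2,4,8,\ldots\}$ in the two-sided case. Then:
\begin{itemize}
\item[\rm i)] $\|P_kf\|_p\le K\|f\|_p$ for all $k\ge0$.
\item[\rm ii)] If $f=P_kf$ and $1\le j\le k$, then $\|f\|_p\le K\big(\|\Cc_jf\|_p+\|\Rr_jf\|_p\big)$.
\end{itemize}
\end{theorem}

We need two more maps. If $N(g)\ge s\ge1$, write $g=xc$ where $c$ begins with the whole $s$-th mark from the right, and put
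$$\Dd_sf=\sum_{N(g)\ge s}e_{1c}\otimes\wh f(g)\otimes\lambda(x).$$
Let $\Cc_0$ and $\Dd_0$ be the identity. On columns indexed by the words $\alpha$ above, let $\Lambda$ keep in row $\alpha$ only the words beginning with the letter which completes the mark at the end of $\alpha$.

\begin{lemma}\label{cut}
For $2\le p<\infty$, the maps $\Cc_j$, $\Dd_s$ and $\Lambda$ have norm at most $2p^3$ on $L_p$. So does $\Rr_j$ on the range of each $P_k$. Moreover, for $j\ge1$ and $s\ge0$,
\begin{align}
[\mathbf 1_{N(t)\ge s}\,\omega](f,f')&=[\omega](\Dd_sf,\Dd_sf')&&\mbox{if }\omega=\omega(u,u'),\label{tleg}\\
\Cc_j\big([\mathbf 1_{N(u)\ge j}\,\omega](f,f')\big)&=\Lambda\big([\omega](\Cc_jf,f')\big)&&\mbox{if }\omega=\omega(u',t).\label{uleg}
\end{align}
\end{lemma}

\dem The words ending with their $j$-th mark form a prefix code, and $\Cc_j$ is the associated map $\Ss$ up to a unitary factor in each row. The words $c$ in the definition of $\Dd_s$ form a suffix code. On the range of $P_k$ with $k\ge j$, the map $\Rr_j$ is $\Dd_{k-j+1}$ up to a unitary factor in each column. The map $\Lambda$ prescribes a first letter on each of at most two sets of rows. Thus the bounds follow from Theorem \ref{cones}.

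Identity \eqref{tleg} holds because $N(t)\ge s$ exactly when $g$ and $g'$ have the same suffix $c$, and removing it does not affect $u$ or $u'$. For \eqref{uleg}, write $g=\alpha\beta$. The condition $N(u)\ge j$ says that $\beta$ is not entirely cancelled in $\beta g'^{-1}$. In that case $\beta g'^{-1}$ has the same first letter as $\beta$, the words $u',t$ are the same for $(\beta,g')$ as for $(g,g')$, and $h=\alpha\cdot\beta g'^{-1}$ is the cut of $h$ at its $j$-th mark. Otherwise $g'=x\beta$ is a reduced concatenation. Then $\beta g'^{-1}=x^{-1}$ cannot begin with the first letter of $\beta$, so $\Lambda$ removes this term. \fin

\subsection{Proof of Theorem \ref{marks}}

Both assertions are trivial for $p=2$. Let $\delta$ and $\delta'$ indicate whether a mark lies across the junction in $ut$ and $u't$ respectively, so that
$$N(g)=N(u)+N(t)+\delta,\qquad N(g')=N(u')+N(t)+\delta'.$$
Since $u$ and $u'$ do not end with the same letter, $\delta\delta'=0$. For $f=P_kf$ and $1\le j\le k$ this yields
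\begin{equation}\label{square}
ff^*=(\Rr_jf)(\Rr_jf)^*+\big[\max\{N(u),N(u')\}\ge j\big](f,f).
\end{equation}
Indeed, the first term collects the pairs with $N(t)\ge k-j+1$, and the maximum equals $k-N(t)$.

\medskip
\noindent A) \emph{The one-sided case.} On $L_2$, the map $\Lambda$ is contractive and $\Cc_i$ is isometric on words with at least $i$ marks. Applying \eqref{uleg}, taking adjoints and applying it again, we get for $i,i'\ge0$
\begin{equation}\label{twolegs}
\big\|[N(u)\ge i,\,N(u')\ge i'](f,f')\big\|_2\le\|\Cc_if\|_4\|\Cc_{i'}f'\|_4.
\end{equation}
For $f=P_kf$, inclusion-exclusion in \eqref{square} now gives
$$\|f\|_4^2\le\|\Rr_jf\|_4^2+2\|\Cc_jf\|_4\|f\|_4+\|\Cc_jf\|_4^2.$$
This proves ii).

By \eqref{tleg}, \eqref{twolegs} and taking differences, $\|[\omega](f,f')\|_2\lesssim\|f\|_4\|f'\|_4$ whenever $\omega$ prescribes the values of some of $N(u)$, $N(u')$ and $N(t)$. Let $\omega$ and $\omega'$ be the indicators of $N(u)+N(t)=k$ and $N(u')+N(t)=k$. Each of $\omega,\omega',\omega\omega'$ is a sum of $k+1$ such prescriptions. From $\delta\delta'=0$ we obtain
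$$(\mathbf 1_{N(g)=k}-\omega)(\mathbf 1_{N(g')=k}-\omega')=0.$$
Thus, for any $f$ and $y=P_kf$,
$$yy^*=[\omega'](y,f)+[\omega](f,y)-[\omega\omega'](f,f).$$
Hence $\|y\|_4^2\le K(\|y\|_4\|f\|_4+\|f\|_4^2)$, which proves i).

\medskip
\noindent B) \emph{The two-sided case: truncations.} We assume i) and ii) at some $p\ge2$, for all $k$, and prove them at $2p$. Now $N$ is invariant under inversion, so
$$N(h)=N(u)+N(u')+\delta'',$$
where $\delta''$ indicates a mark across the junction in $uu'^{-1}$. If $\delta''=1$, the last letters of $u$ and $u'$ are $a$ and $b^{-1}$ in some order. Then $t$ begins with neither $a^{-1}$ nor $b$, so $\delta=\delta'=0$. We have shown that
\begin{equation}\label{tripod}
N(g)+N(g')=N(h)+2N(t)+\delta+\delta'-\delta'',\qquad\delta+\delta'+\delta''\le1.
\end{equation}

Let $\omega$ be the indicator of $N(h)+2N(t)\le2k$. If $\omega=1$, then \eqref{tripod} shows that $N(g)$ and $N(g')$ cannot both exceed $k$. If $\omega=0$, they are both at most $k$ only when $N(g)=N(g')=k$ and $\delta''=1$. Conversely, all such pairs have $\omega=0$. Therefore $y=P_{\le k}f$ satisfies
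\begin{equation}\label{cotlar}
yy^*=[\omega](y,f)+[\omega](f,y)-[\omega](f,f)+\sum_{i=0}^kZ_i,
\end{equation}
where
$$Z_i=\big[N(u)=N(u')=i,\ N(t)=k-i,\ \delta''=1\big](f,f).$$
By \eqref{tleg}, the forms
$$B_s(f,f'):=[N(t)=s](f,f')=(\Dd_sf)(\Dd_sf')^*-(\Dd_{s+1}f)(\Dd_{s+1}f')^*$$
map $L_{2p}\times L_{2p}$ to $L_p$ uniformly in $s$. Since $[\omega]=\sum_{s=0}^kP_{\le2k-2s}B_s$, the induction hypothesis bounds $[\omega]$ by $K$ between the same spaces.

It remains to estimate $Z_i$. It is self-adjoint and supported on words with $2i+1$ marks. Inversion preserves the cut at the middle mark, so $\|\Rr_{i+1}Z_i\|_p=\|\Cc_{i+1}Z_i\|_p$. By ii) at the exponent $p$,
$$\|Z_i\|_p\le K\|\Cc_{i+1}Z_i\|_p.$$
Consider the pairs contributing to $P_{2i+1}B_{k-i}(f,P_kf)$. They satisfy $N(u')+\delta'=i$. Those with $\delta''=1$ give exactly $Z_i$, and those with $\delta''=0$ have $N(u)\ge i+1$. We subtract the latter by means of \eqref{uleg}. As $\Cc_{i+1}P_{2i+1}=P_i\Cc_{i+1}$, the result is
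$$\Cc_{i+1}Z_i=P_i\Big(\Cc_{i+1}B_{k-i}(f,P_kf)-\Lambda B_{k-i}(\Cc_{i+1}f,P_kf)\Big).$$
Only one factor in each product carries the truncation $P_k$. Lemma \ref{cut} and i) at the exponent $p$ give $\|Z_i\|_p\le K\|f\|_{2p}\|P_kf\|_{2p}$.

Put $X=\max_{\ell\le k}\|P_{\le\ell}f\|_{2p}$, so that $\|P_\ell f\|_{2p}\le2X$ for $\ell\le k$. Using \eqref{cotlar} for every $\ell\le k$, we find
$$X^2\le K\big(X\|f\|_{2p}+\|f\|_{2p}^2\big).$$
This proves i) at $2p$.

\medskip
\noindent C) \emph{The two-sided case: rows and columns.} Let $f=P_kf$ and put
$$\nu=\|\Cc_jf\|_{2p}+\|\Rr_jf\|_{2p},\qquad V=[N(u)\ge j](f,f).$$
The pairs in $V^*$ have $N(u')\ge j$. Either $N(u)\ge j$, and then $N(h)\ge2j$, or else $N(u)=j-1$, $\delta=1$ and $N(u')=j$, and then $N(h)=2j-1$. So \eqref{square} becomes
\begin{equation}\label{square2}
ff^*=(\Rr_jf)(\Rr_jf)^*+V+P_{2j-1}(V^*).
\end{equation}
We have $V=\sum_{\ell=j}^{2k+1}P_\ell V$. Moreover, $\Cc_jP_\ell V=P_{\ell-j}\Cc_jV$, and $\Rr_jP_\ell V$ comes from $\Rr_jV$ by deleting columns. The induction hypothesis gives
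$$\|V\|_p\le K\big(\|\Cc_jV\|_p+\|\Rr_jV\|_p\big).$$
By \eqref{uleg} we have $\Cc_jV=\Lambda((\Cc_jf)f^*)$, whence $\|\Cc_jV\|_p\lesssim_p\nu\|f\|_{2p}$.

For the row term, let $f_\alpha$ be the entries of $\Cc_jf$ and consider the linear map
$$\Psi(\varphi)=\sum_\alpha\sum_{x\in\F}e_{1x}\otimes\wh{f_\alpha\varphi}(x)\otimes\lambda(\alpha).$$
The formula for $\Cc_jV$ shows that $\Rr_jV$ is the part of $\Psi(f^*)$ in which the last letter of $\alpha$ and the first letter of $x$ form a mark. For each of the two marks, this amounts to prescribing a suffix and deleting columns. Thus $\|\Rr_jV\|_p\lesssim_p\|\Psi(f^*)\|_p$.

We estimate $\Psi$ at two endpoints. With $q=2p/(p-1)$,
$$\|\Psi(\varphi)\|_2=\|(\Cc_jf)\varphi\|_2\le\nu\|\varphi\|_q.$$
On the other hand, $\Psi(\varphi)=(\Rr_jf)(\Phi\otimes1)$ with $\Phi=(\wh\varphi(\beta^{-1}x))_{\beta,x\in\F}$. This is the image of $\varphi$ in the right regular representation, so
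$$\|\Psi(\varphi)\|_{2p}\le\nu\|\varphi\|_\infty.$$
Interpolating with weight $1/(p-1)$ on the first estimate gives $\|\Psi(\varphi)\|_p\le\nu\|\varphi\|_{2p}$. Hence $\|V\|_p\le K\nu\|f\|_{2p}$, and \eqref{square2} yields
$$\|f\|_{2p}^2\le\nu^2+K\nu\|f\|_{2p}.$$
This proves ii) at $2p$ and completes the induction. \fin

\section{\bf Applications to forbidden words}

We reduce arbitrary subwords to marks by passing to a finite covering graph and collapsing an arc in it. See \cite{S} for these standard operations.

\subsection{Finite coverings}\label{cover}

By residual finiteness, there is a homomorphism $\pi$ from $\F$ onto a finite group $\Gamma$ such that the $|w|+1$ prefixes of each $w\in\W$ have distinct images. We may send to $1$ all generators which do not appear in $\W$. Consider the graph with vertex set $\Gamma$ and an edge from $x$ to $x\pi(s)$, labeled $s$, for each generator $s$. A reduced word $g$ and a vertex $x$ determine a path without backtracking, called the \emph{lift} of $g$ from $x$. The words whose lift goes from $x$ to $y$ form a coset $\F_{xy}$ of $\ker\pi$.

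Fix a lift $\mathbf e=e_1e_2\cdots e_\ell$ of a word of $\W$. Its vertices are distinct. Let $N_{\mathbf e,x}(g)$ be the number of passages through $\mathbf e$ of the lift of $g$ from $x$. In the two-sided case we also count the passages in the reverse direction.

\begin{proposition}\label{lifts}
Let $p$ be as in Theorem {\rm\ref{marks}} and let $f$ be supported on $\F_{xy}$.
\begin{itemize}
\item[\rm i)] The truncation of $f$ to $\{N_{\mathbf e,x}=k\}$ has norm at most $K\|f\|_p$.
\item[\rm ii)] In the one-sided case, assume that $N_{\mathbf e,x}=k$ on the support of $f$. For $1\le j\le k$, define $\Cc_j$ and $\Rr_j$ by cutting after the first edge of the $j$-th passage. Then
$$\|\Cc_jf\|_4+\|\Rr_jf\|_4\lesssim\|f\|_4\le K\big(\|\Cc_jf\|_4+\|\Rr_jf\|_4\big).$$
\end{itemize}
\end{proposition}

\dem Let $\F'$ be the free group on the edges outside the arc $e_2\cdots e_{\ell-1}$, which is a single vertex if $\ell=2$. Let $\theta_x(g)\in\F'$ be the list of edges in the lift of $g$ from $x$, with those of the arc erased. An arc has no nontrivial closed path without backtracking. It follows that this list is a reduced word, and that it is nonempty for $e\ne g\in\ker\pi$. We also have
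$$\theta_x(gg')=\theta_x(g)\,\theta_{x\pi(g)}(g').$$
So $\theta_x$ is an injective homomorphism on $\ker\pi$ and a translate of it on $\F_{xy}$. In particular, it preserves the norms of polynomials supported on $\F_{xy}$.

Take $a=e_1$ and $b=e_\ell$ in $\F'$. The only path without backtracking which joins the two ends of the arc inside it is the arc itself. Hence $N(\theta_x(g))=N_{\mathbf e,x}(g)$, and i) follows from Theorem \ref{marks}.

For ii), let $z$ be the final vertex of $e_1$. The cut $g=\alpha\beta$ has $\alpha\in\F_{xz}$ and $\beta\in\F_{zy}$, and $\theta_x(\alpha)\theta_z(\beta)$ is the cut of $\theta_x(g)$ at its $j$-th mark. Thus the row and column norms are preserved as well. We conclude by Lemma \ref{cut} and Theorem \ref{marks}. \fin

\subsection{Proof of Theorem \ref{thmA}}

By duality and interpolation, we may assume that $p\ge2$ is a power of $2$ when $\W=\W^{-1}$, and that $p=4$ otherwise. We have
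$$N_\W=\sum_{\mathbf e}N_{\mathbf e,1}.$$
In general we use one-sided counts and sum over all the lifts of words of $\W$. If $\W=\W^{-1}$, we use two-sided counts and keep one lift from each pair of opposite lifts. Let $L$ be the number of summands. Then $\{N_\W=k\}$ is a disjoint union of at most $(1+k)^L$ sets, each an intersection of $L$ level sets $\{N_{\mathbf e,1}=k_{\mathbf e}\}$ with $k_{\mathbf e}\le k$. Summing Proposition \ref{lifts} i) over the cosets of $\ker\pi$, the truncation to each of these level sets has norm at most $|\Gamma|K$. The result follows by composition. \fin

\section{\bf Applications to multiplicative symbols}

We now prove Theorem \ref{thmB}. The implication b) $\Rightarrow$ a) is trivial. In this section all constants may depend on the weight $A$.

\subsection{Critical words}

Consider the finite directed graph whose vertices are the reduced words of length $n$, each reduced word of length $n+1$ being an edge from its prefix to its suffix. Words of length at least $n$ correspond to walks, loops correspond to closed walks, and $m$ is the product of the weights along the walk. Call an edge \emph{critical} if it lies on a critical loop. These edges form the critical graph of max-plus algebra \cite{BCOQ}. Let $\W$ be the set of noncritical edges.

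\begin{lemma}\label{critical}
Assume condition {\rm c)}. There is $0<\rho<1$ such that
\begin{equation}\label{decay}
|m(g)|\lesssim\rho^{N_\W(g)}.
\end{equation}
Moreover, $\|T_mf\|_4\lesssim\|f\|_4$ for every polynomial supported on $\{N_\W=0\}$.
\end{lemma}

\dem The edges of a walk split into simple cycles and one simple path. There are finitely many simple cycles. Their weights have modulus at most $1$, and strictly less than $1$ if they contain an edge of $\W$. This gives \eqref{decay}.

Each critical edge has a return walk, made of critical edges, which completes it to a critical loop. Hence every walk of critical edges can be closed up by critical edges. A closed walk of critical edges is itself critical. Indeed, the return walks of its edges, taken in reverse order, form another closed walk. The two weights have modulus at most $1$ and their product has modulus $1$.

Words of length at most $n$ are finite in number and may be ignored. By Theorem \ref{cones}, we may then assume that the words in the support of $f$ have a common prefix $v$ and a common suffix $v'$, both of length $n$. Choose $r$ such that $v'r$ describes a walk of critical edges from $v'$ to $v$. For $g$ in the support, $v^{-1}gr$ is a critical loop at $v$ and
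$$m(g)=\mu(v^{-1}gr)/m(v'r).$$
It thus suffices to bound the multiplier $\mu$ on polynomials $\varphi$ supported on critical loops at $v$. We have
$$\|\varphi\|_4^4=\sum_{w_1=w_2w_3^{-1}w_4}\mathrm{Tr}\big(\wh\varphi(w_1)\wh\varphi(w_4)^*\wh\varphi(w_3)\wh\varphi(w_2)^*\big).$$
By c), multiplication by $\mu$ leaves every summand unchanged. \fin

\subsection{Proof of Theorem \ref{thmB}: sufficiency}

Assume c). By duality and interpolation we need only consider $p=4$. Use the covering of Section \ref{cover} for $\W$, and list the lifts of its words as $\mathbf e_1,\ldots,\mathbf e_L$. All counts are one-sided. We prove the following claim by induction on $0\le\ell\le L$:
\begin{quote}
For all $x,y$, the map $T_m$ is $L_4$-bounded on polynomials supported on the words of $\F_{xy}$ whose lift from $x$ avoids $\mathbf e_{\ell+1},\ldots,\mathbf e_L$.
\end{quote}
The case $\ell=0$ is Lemma \ref{critical}, and the case $\ell=L$ gives b).

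Let $c_k$ be the best constant in the claim, uniformly in $x,y$, when we also require exactly $k$ passages through $\mathbf e_\ell$. By induction $c_0<\infty$. For $k\ge1$, put $j=\lceil k/2\rceil$ and cut $g=\alpha\beta$ as in Proposition \ref{lifts} ii). Passages through $\mathbf e_\ell$ cannot overlap, since its edges are distinct. So the two pieces have $j-1$ and $k-j$ passages. They also have fixed endpoints and avoid $\mathbf e_{\ell+1},\ldots,\mathbf e_L$.

The first $n$ letters of $\beta$ are prescribed by $\mathbf e_\ell$. Therefore
$$m(g)=\xi(\alpha)\,m(\alpha)\,m(\beta),$$
where $\xi(\alpha)$ is the product of the weights of the subwords across the cut. It depends only on the last $n$ letters of $\alpha$, or on $\alpha$ itself if $|\alpha|<n$. By Theorem \ref{cones}, $T_\xi$ is completely bounded.

In $\Cc_jT_mf$ the factor $\xi(\alpha)m(\alpha)$ acts as a diagonal matrix, and so does $m(\beta)$ in $\Rr_jT_mf$. Thus \eqref{decay} gives
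$$\|\Cc_jT_mf\|_4\lesssim\rho^{j-1}c_{k-j}\|\Cc_jf\|_4,\qquad
\|\Rr_jT_mf\|_4\lesssim\rho^{k-j}c_{j-1}\|\Rr_jf\|_4.$$
Both inequalities in Proposition \ref{lifts} ii) now lead to
$$c_k\le K\rho^{k/2}\max_{i<k}c_i.$$
Every $c_k$ is therefore finite. The factor $K\rho^{k/2}$ is eventually less than $1$, so $(c_k)$ is bounded, and then it decays exponentially. By Proposition \ref{lifts} i), the constant in the claim is at most $\sum_kC(1+k)^dc_k<\infty$. \fin

\subsection{Proof of Theorem \ref{thmB}: necessity}

Assume a). Testing on $\lambda(g)$ shows that $m$ is bounded. Since $m(vw^k)=\mu(w)^k$, every loop has $|\mu(w)|\le1$. By duality and interpolation we may take $2<p\le4$. Suppose that four critical loops at $v$ satisfy $w_1=w_2w_3^{-1}w_4$ and
$$\zeta:=\frac{\mu(w_1)\mu(w_3)}{\mu(w_2)\mu(w_4)}\ne1.$$
They do not all commute, for otherwise $w_1w_3=w_2w_4$ and $\zeta=1$. The element $\sigma=w_2w_3w_2^{-1}$ is nontrivial, so its centralizer is cyclic. Hence there is $w_0\in\{e,w_1,\ldots,w_4\}$ such that $s=w_1w_0$ does not commute with $\sigma$. Two noncommuting elements of a free group are a basis of the subgroup they generate. It follows that $U_j=\lambda(s^j\sigma s^{-j})$, $j\ge0$, are free Haar unitaries.

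For $\ell\ge1$ we have $\sigma^\ell s=w_2w_3^{\ell-1}w_4w_0$. Thus $\sigma^\ell s$ is a critical loop at $v$ for every $\ell\ge0$, and there is $|\eta|=1$ with
$$\mu(s)=\eta\zeta,\qquad\mu(\sigma^\ell s)=\eta\,\mu(w_3)^\ell\quad\mbox{for }\ell\ge1.$$
Using the Blaschke factor $B(z)=(2z+1)/(z+2)$, define the unitaries
$$f_k=\lambda(v)\big(B(U_0)\lambda(s)\big)^k.$$
Their Fourier series converge absolutely. Since $\mu$ is multiplicative on loops,
$$T_mf_k=\eta^k\lambda(v)\,x_k\,\lambda(s)^k\quad\mbox{with}\quad x_k=\phi(U_0)\phi(U_1)\cdots\phi(U_{k-1}),$$
where $\phi(z)=B(\mu(w_3)z)+(\zeta-1)/2$. The Taylor coefficients of $\phi$ and $B$ have the same moduli, so $\|\phi\|_2=1$. However, $\phi$ maps the unit circle onto a circle which is not centered at $0$. So $|\phi|^2$ has mean $1$ and variance $\kappa_2>0$.

If $X$ and $Y$ are free with $\tau(X)=\tau(Y)=1$, and $\kappa_2,\kappa_3$ are the second and third centered moments of $X$, then \cite[Theorem 14.4]{NS} gives
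$$\tau((XY)^2)=\tau(Y^2)+\kappa_2,\qquad\tau((XY)^3)=\tau(Y^3)+3\kappa_2\tau(Y^2)+\kappa_3.$$
We apply this to $X=|\phi(U_k)|^2$ and $Y=|x_k|^2$, for which $\tau((XY)^r)=\|x_{k+1}\|_{2r}^{2r}$. By induction,
$$\|x_k\|_2=1,\qquad\|x_k\|_4^4=1+k\kappa_2,\qquad\|x_k\|_6^6\lesssim k^2.$$
H\"older's inequality between the exponents $p\le4\le6$ then yields
$$\|T_mf_k\|_p=\|x_k\|_p\gtrsim k^{\frac12-\frac1p}.$$
As $\|f_k\|_p=1$, this contradicts a). Hence c) holds. \fin

\begin{remark}
The restriction to $4/3\le p\le4$ has two sources. For one-sided marks the identity \eqref{tripod} fails, and our induction stops after its first step. In Lemma \ref{critical}, condition c) controls only fourth moments. We do not know whether the restriction can be removed from either theorem. When $A(w)=A(w^{-1})$ and every weight is either $1$ or of modulus less than $1$, Theorem \ref{thmA} gives all $1<p<\infty$.
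\end{remark}

\begin{thebibliography}{99}

\bibitem{BCOQ} F. Baccelli, G. Cohen, G.J. Olsder, and J.-P. Quadrat. \emph{Synchronization and Linearity}. Wiley, 1992.

\bibitem{GPPW} A.M. Gonz\'alez-P\'erez, J. Parcet, J. P\'erez Garc\'ia, and S. Wang. Radial Schur multipliers on trees and the failure of Fourier-Schur transference. arXiv:2610.15881.

\bibitem{GPX} A.M. Gonz\'alez-P\'erez, J. Parcet, and R. Xia. Noncommutative Cotlar identities for groups acting on tree-like structures. arXiv:2209.05298.

\bibitem{H} U. Haagerup. An example of a nonnuclear $C^*$-algebra, which has the metric approximation property. \emph{Invent. Math.}, 50:279--293, 1979.

\bibitem{JMP} M. Junge, T. Mei, and J. Parcet. Noncommutative Riesz transforms---dimension free bounds and Fourier multipliers. \emph{J. Eur. Math. Soc.}, 20:529--595, 2018.

\bibitem{JPX} M. Junge, J. Parcet, and Q. Xu. Rosenthal type inequalities for free chaos. \emph{Ann. Probab.}, 35:1374--1437, 2007.

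\bibitem{K} V. Kargin. The norm of products of free random variables. \emph{Probab. Theory Related Fields}, 139:397--413, 2007.

\bibitem{MR} T. Mei and \'E. Ricard. Free Hilbert transforms. \emph{Duke Math. J.}, 166:2153--2182, 2017.

\bibitem{MRX} T. Mei, \'E. Ricard, and Q. Xu. A H\"ormander-Mikhlin multiplier theory for free groups and amalgamated free products of von Neumann algebras. \emph{Adv. Math.}, 403:108394, 2022.

\bibitem{NS} A. Nica and R. Speicher. \emph{Lectures on the Combinatorics of Free Probability}. Cambridge University Press, 2006.

\bibitem{P} G. Pisier. Non-commutative vector valued $L_p$-spaces and completely $p$-summing maps. \emph{Ast\'erisque}, 247, 1998.

\bibitem{PS} T. Pytlik and R. Szwarc. An analytic family of uniformly bounded representations of free groups. \emph{Acta Math.}, 157:287--309, 1986.

\bibitem{RX} \'E. Ricard and Q. Xu. Khintchine type inequalities for reduced free products and applications. \emph{J. Reine Angew. Math.}, 599:27--59, 2006.

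\bibitem{S} J.R. Stallings. Topology of finite graphs. \emph{Invent. Math.}, 71:551--565, 1983.

\end{thebibliography}

\end{document}
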